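\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}\newcommand{\SH}{\mathbf{SH}}\newcommand{\unit}{\mathbf{1}}
\newcommand{\KQ}{\mathbf{KQ}}\newcommand{\kq}{\mathbf{kq}}\newcommand{\KGL}{\mathbf{KGL}}\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\MSL}{\mathbf{MSL}}\newcommand{\MSp}{\mathbf{MSp}}
\newcommand{\tf}{\widetilde f}\newcommand{\ts}{\widetilde s}\newcommand{\tP}{\widetilde P}
\newcommand{\tMZ}{\widetilde{\M}\Z}\newcommand{\upi}{\underline{\pi}}\newcommand{\cI}{\mathcal{I}}\newcommand{\cH}{\mathcal{H}}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\map}{map}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tot}{Tot}\DeclareMathOperator{\Gal}{Gal}
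\DeclareMathOperator{\dlog}{dlog}\DeclareMathOperator*{\colim}{colim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}\newtheorem{rem}[thm]{Remark}\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\title{On equivariant and very effective slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a field $k\subseteq\R$, we give necessary and sufficient conditions for $C_2$-equivariant Betti realization to carry the very effective slice tower of a motivic spectrum over $k$ to the equivariant slice tower of its realization. For cellular spectra, under a rational convergence hypothesis that cannot be omitted in general, the conditions involve only the complex realization of the effective slice tower. They hold, without any completion, for the sphere spectrum, $\KQ$, $\MSL$ and $\MSp$. The main input is a real version of Levine's Suslin--Voevodsky theorem, valid for all effective spectra. As a consequence, we answer questions of Heard and Kong on the realization of Hermitian $K$-theory.
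\end{abstract}
\maketitle

\section{Introduction}

Motivic and $C_2$-equivariant homotopy theory each have a slice filtration, and over a field $k\subseteq\R$ the two theories are related by a Betti realization functor $\Re\colon\SH(k)\to\SH(C_2)$. Heard \cite{Hea} showed that
\[
\Re(f_qE)\simeq P_{2q}\Re(E)
\]
when $E$ is a localized quotient of $\MGL$ or is Landweber exact. Here $f_q$ is Voevodsky's effective cover and $P_n$ is the slice cover of Hill, Hopkins and Ravenel \cite{HHR}. His general criterion \cite[Theorem 5.15]{Hea} requires that $E$ be cellular and that its effective and very effective covers agree, and it forces the odd slices of $\Re(E)$ to vanish. It therefore applies neither to the sphere spectrum $\unit$ nor to Hermitian $K$-theory $\KQ$. In \cite[Remark 5.21]{Hea} he asks how the very effective slices of $\KQ$ are related to the equivariant slices of its realization.

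For every $E$ there are natural maps out of the realizations of the very effective covers $\tf_qE$ of Spitzweck and {\O}stv{\ae}r \cite{SO},
\[
\alpha_q\colon\Re(\tf_qE)\longrightarrow P_{2q}\Re(E).
\]
Adapting Heard's terminology, we say that $\Re$ is \emph{compatible at $E$} if $\alpha_q$ is an equivalence for all $q\in\Z$. In that case the very effective slice $\ts_qE$ realizes to $P^{2q+1}_{2q}\Re(E)$, the part of the equivariant tower made of the slices of dimensions $2q$ and $2q+1$.

Our main result says when this happens for cellular spectra. Write $X^e$ for the underlying spectrum of $X\in\SH(C_2)$, and put $A_{q,j}=\pi_{2q+j}\Re(s_qE)^e$. If $E$ is cellular, then $s_qE\simeq\bigoplus_j\Sigma^{2q+j,q}\M A_{q,j}$. A spectrum $M$ is \emph{slice complete} if $\lim_qf_qM=0$.

\begin{thm}\label{thm:intro1}
Let $k\subseteq\R$ and let $E\in\SH(k)$ be cellular. If $\Re$ is compatible at $E$, then the following hold for all $q\in\Z$:
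\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $A_{q,j}=0$ for $j\ge3$;
\item the boundary map $A_{q,2}\to\pi_{2q+1}\Re(f_{q+1}E)^e$ is injective;
\item $A_{q,j}$ is a torsion group for $j\le-2$.
\end{enumerate}
The converse holds if $k$ is algebraic over $\Q$. It also holds for arbitrary $k$ if $\M\Q\otimes E$ is slice complete, for instance if $E$ is compact or torsion.
\end{thm}

The extra hypothesis in the converse cannot be dropped: over $\R$ there is a cellular spectrum whose effective slices all vanish, but at which $\Re$ is not compatible (Proposition \ref{prop:counter}). The spectra in Heard's theorem are those of a very special kind, with $A_{q,j}=0$ for $j\neq0$. We obtain many further examples.

\begin{cor}\label{cor:intro}
Let $E$ be $\unit$, $\KQ$, $\MSL$ or $\MSp$. Then, for all $q\in\Z$,
\[
\Re(\tf_qE)\simeq P_{2q}\Re(E)\quad\text{and}\quad\Re(\ts_qE)\simeq P^{2q+1}_{2q}\Re(E).
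\]
In particular, the realization of $\kq=\tf_0\KQ$ is the connective cover of $\Re(\KQ)$.
\end{cor}

The odd stages of the equivariant towers are realized as well (Theorem \ref{thm:examples}). The case of $\KQ$ answers Heard's question. With the identification $\Re(\KQ)\simeq KO_{C_2}$ of \cite[\S2.3]{Kong}, the last statement reads $\Re(\kq)\simeq ko_{C_2}$. Kong proved this after $\eta$-completion and left the integral statement open.

These results are deduced from a theorem that involves no cellularity or finiteness assumption. For $L\in\{\R,\C\}$ put $G_L=\Gal(\C/L)$.

\begin{thm}\label{thm:intro2}
Let $k\subseteq\R$.
\begin{enumerate}
\item If $F\in\SH(k)$ is effective, then $\pi_{i,0}(F_L/p)\to\pi_i^{G_L}\Re(F/p)$ is bijective for all $i\in\Z$, all primes $p$ and $L\in\{\R,\C\}$. Consequently $\Re$ is $t$-exact on torsion effective spectra.
\item Let $E\in\SH(k)$ be arbitrary. Then $\Re$ is compatible at $E$ if and only if it is compatible at $\M\Q\otimes E$ and the maps
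\[
\pi_{2q,q}(E_L)/p\to\pi^{G_L}_{2q,q}(\Re E)/p,\qquad\pi_{2q+i,q}(E_L/p)\to\pi^{G_L}_{2q+i,q}(\Re E/p)
\]
are bijective for all $q\in\Z$, all $i\ge1$, all primes $p$ and $L\in\{\R,\C\}$.
\end{enumerate}
\end{thm}

Our methods also give compatibility at some non-cellular spectra, such as the suspension spectra of projective curves. For a general rational motive we do not make the condition on $\M\Q\otimes E$ explicit, beyond a necessary Hodge-theoretic condition (Lemma \ref{lem:hodge}).

For $L=\C$, Theorem \ref{thm:intro2}(1) is Levine's generalization \cite{Lev14} of the theorem of Suslin and Voevodsky \cite{SV}, and we use it as an input. Over $\R$, the case $F=\unit$ is due to Heller and Ormsby \cite{HO,HO2}, and comparisons between motivic and Bredon cohomology appear in \cite{HV} and \cite[Theorem 4.18]{HO}. After completion at a prime, realization has been studied on cellular spectra by Behrens and Shah \cite{BS}, and on Artin--Tate spectra by Burklund, Hahn and Senger \cite{BHS}. For the $2$-complete sphere, Belmont, Guillou and Isaksen \cite{BGI} show that realization is bijective on homotopy groups in a range that is larger than the one relevant here. Emming \cite{Emm} describes very effective covers in the $2$-complete cellular category over $\C$, and poses the real case as a problem. Finally, the underlying spectrum of $\Re(\kq)$ was identified in \cite{ARO}, and its geometric fixed points by Bannwart \cite{Ban}. What is new here is the real theorem for all effective spectra, the integral comparison of towers, and the necessity of the conditions.

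\subsection*{Outline of the proof}
In Section \ref{sec:SV} we prove the real Suslin--Voevodsky theorem. A connectivity argument replaces $F$ by its Milnor--Witt motivic homology. After inverting $\rho$ the result is a theorem of Bachmann, and modulo $\rho$ we reduce to Levine's theorem by Galois descent. In Section \ref{sec:compare} we factor $\alpha_q$ through $P_{2q}\Re(f_qE)$. The obstruction to the first factor being an equivalence turns out to be torsion free, while the second factor is governed by the effective slices. In Section \ref{sec:cell} we analyze both factors for cellular spectra, using mixed Hodge theory for the necessity of the conditions. Section \ref{sec:examples} contains the examples.

\subsection*{Conventions}
We work with $\infty$-categories, write $\otimes$ for the smash product and $\map$ for mapping spectra, and abbreviate $\Sigma^\infty_+X$ to $X_+$. As in \cite{Hea}, $S^{a,b\sigma}=S^{a-b}\otimes S^{b\sigma}$, and $\pi_{a,b}^{G}$ denotes $G$-maps out of this sphere. A spectrum is torsion if its rationalization vanishes. Throughout, $k$ is a subfield of $\R$.

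\section{Motivic and equivariant slices}
We collect here the facts about the two filtrations that we need.

\subsection{The motivic filtrations}
Effective spectra form the localizing subcategory of $\SH(k)$ generated by the $X_+$ with $X$ smooth. By resolution of singularities and purity, the smooth projective $X$ already generate it. Very effective spectra are generated by the $X_+$, $X$ smooth, under colimits and extensions. Both classes are closed under $\otimes$. Applying $\Sigma^{2q,q}$ gives the (very) $q$-effective spectra, with covers $f_q$, $\tf_q$ and slices $s_q$, $\ts_q$. These functors commute with filtered colimits, and $E\simeq\colim_{q\to-\infty}f_qE$.

By \cite[Proposition 4]{Bac17}, an effective spectrum $F$ is very effective if and only if the Nisnevich sheaves $\upi_{i,0}F$ vanish for $i<0$. This defines a $t$-structure on effective spectra, and $\tf_0E$ is the connective cover of $f_0E$.

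Base change along a field extension $K/k$ commutes with $f_q$ and $\tf_q$. Indeed, it preserves the generators. It also preserves their right orthogonals, by continuity \cite[Appendix A]{Hoy}, because a smooth $K$-scheme is a cofiltered limit of smooth $k$-schemes. Since $\Re$ factors through $\SH(\R)$, we may take $k=\R$ whenever this is convenient.

Let $\rho\colon\unit\to\Sigma^{1,1}\unit$ be the class of $-1$. Recall Morel's splitting $E[1/2]=E^+\oplus E^-$, on whose summands $\langle-1\rangle$ acts as $1$ and $-1$ respectively. The map $\rho$ acts invertibly on $E^-$, and $E^+_\Q\simeq\M\Q\otimes E$ \cite[\S16]{CD}. The splitting comes from an idempotent endomorphism of $\unit[1/2]$, so it is preserved by $f_q$ and $\tf_q$. It follows that $f_qE^-\simeq\Sigma^{1,1}f_qE^-$ is $(q+1)$-effective. Hence
\begin{equation}\label{eq:minus}
s_qE^-=0\quad\text{and}\quad f_qE^-\simeq E^-\qquad\text{for all }q.
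\end{equation}

We will also use the slices of the sphere \cite[Theorem 8.7]{Hoy}, \cite[Theorem 2.12]{RSO}:
\begin{equation}\label{eq:sphere}
s_m\unit\simeq\bigoplus_{s\ge0}\Sigma^{2m-s,m}\M E_2^{s,2m}.
\end{equation}
Here $E_2$ is the Adams--Novikov $E_2$-term. One has $E_2^{0,0}=\Z$, and every other nonzero group is finite and has $s\ge1$.

\subsection{The equivariant filtrations}
Let $P_n$ be the Hill--Hopkins--Ravenel slice cover and $\tP_n$ the regular slice cover. For the group $C_2$ both are expressed through the connective cover $\tau_{\ge0}$ (see \cite[\S4]{HHR} and \cite{Ull}):
\begin{equation}\label{eq:P}
P_{2q}=\tP_{2q}=\Sigma^{2q,q\sigma}\tau_{\ge0}\Sigma^{-2q,-q\sigma},\qquad P_{2q-1}=\Sigma^{-1}P_{2q}\Sigma,\qquad\tP_{2q+1}=\Sigma P_{2q}\Sigma^{-1}.
\end{equation}
We write $P_{2q}^{2q+1}$ for the cofiber of $P_{2q+2}\to P_{2q}$.

The functor $\Re$ is symmetric monoidal and preserves colimits, and it satisfies $\Re(S^{a,b})\simeq S^{a,b\sigma}$ and $\Re(\M A)\simeq H\underline A$ \cite[Proposition 4.8, Theorem 4.17]{HO}. Suspension spectra are connective, so $\Re$ takes very effective spectra to connective ones. This gives maps
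\[
\alpha_q\colon\ \Re(\tf_qE)\xrightarrow{\ \beta_q\ }P_{2q}\Re(f_qE)\xrightarrow{\ \gamma_q\ }P_{2q}\Re(E).
\]
They commute with filtered colimits in $E$. Replacing $E$ by $\Sigma^{-2q,-q}E$ reduces any statement about a single $q$ to the case $q=0$.

\section{A real Suslin--Voevodsky theorem}\label{sec:SV}
In this section $k=\R$. For $L\in\{\R,\C\}$ put
\[
\Gamma_L(E)=\map(\Spec L_+,E),\qquad B_L(E)=\Re(E)^{G_L}.
\]
Realization gives a map $\theta_L\colon\Gamma_L\to B_L$ of colimit-preserving functors. Fields are local for the Nisnevich topology, so $\pi_i\Gamma_L(E)=\upi_{i,0}(E)(L)$. In particular, both functors are connective on very effective spectra.

\begin{thm}\label{thm:SV}
If $F$ is effective, then $\theta_L(F)/p$ is an equivalence for every prime $p$ and $L\in\{\R,\C\}$. Equivalently, the fiber of $\theta_L(F)$ is rational.
\end{thm}

\subsection{Two known cases}
\begin{prop}[Levine]\label{prop:levine}
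Theorem \ref{thm:SV} holds for $L=\C$. It also holds for $L=\R$ and $F=\Spec\C_+\otimes F'$ with $F'$ effective.
\end{prop}
\begin{proof}
For $L=\C$ and $F=X_+$ this is \cite[Theorem 3]{Lev14}, and the general case follows by taking colimits. Since $\Spec\C_+$ is self-dual, $\theta_\R(\Spec\C_+\otimes F')$ is identified with $\theta_\C(F')$.
\end{proof}

\begin{prop}[Bachmann]\label{prop:rho}
If $\rho$ acts invertibly on $E$, then $\theta_L(E)$ is an equivalence for $L\in\{\R,\C\}$.
\end{prop}
\begin{proof}
The map $\rho$ realizes to $S^0\to S^\sigma$. So $B_\C(E)=0$, and $B_\R(E)$ agrees with the geometric fixed points $\Phi^{C_2}\Re(E)$. By \cite[Theorem 35 and \S10]{Bac18}, the real realization $\Phi^{C_2}\Re$ is an equivalence from $\SH(\R)[\rho^{-1}]$ to spectra, and $\SH(\C)[\rho^{-1}]=0$.
\end{proof}

\subsection{Galois descent modulo $\rho$}
Let $\tMZ=f_0\underline K^{MW}_*$ be the Milnor--Witt motivic cohomology spectrum. By Morel's computation of $\upi_{0,0}\unit$ \cite{Mor}, it is the $0$-truncation of $\unit$ in the $t$-structure on effective spectra. Bachmann \cite[Theorem 17]{Bac17} proved that $\tMZ\to\M\Z$ is an isomorphism on all homotopy modules except the zeroth, on which it is $\underline K_*^{MW}\to\underline K_*^M$. Hence there is a cofiber sequence of effective spectra
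\begin{equation}\label{eq:I}
\cI\to\tMZ\to\M\Z,
\end{equation}
where $\cI$ is the homotopy module given by the powers of the fundamental ideal, $\cI_n=\underline I^{n+1}$.

Let $C\rho$ be the cofiber of $\rho$, which is effective. Let $Y_\bullet$ be the \v Cech nerve of $\Spec\C\to\Spec\R$.

\begin{lem}\label{lem:descent}
Let $X$ be smooth and projective over $\R$, and let $G=C\rho\otimes\tMZ/2\otimes X_+$. Then $\Gamma_\R(G)\to\Tot\map(Y_{\bullet+},G)$ is an equivalence.
\end{lem}
\begin{proof}
We may assume that $X$ is connected, of dimension $d$. For $A\in\SH(\R)$ and $Y$ finite \'etale over $\R$, Atiyah duality gives a natural equivalence
\begin{equation}\label{eq:dual}
\map(Y_+,A\otimes X_+)\simeq\map_{\SH(X\times Y)}(\unit,\Sigma^{T_X}A).
\end{equation}
By \eqref{eq:I} it suffices to show that this satisfies descent in $Y$ for $A=C\rho\otimes\cI$ and for $A=C\rho\otimes\M\Z/2$.

For $A=C\rho\otimes\cI$ we claim that \eqref{eq:dual} vanishes. By Zariski descent we may replace $X\times Y$ by an open subset $U$ on which $T_X$ is trivial. We must then show that
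\[
\rho\colon R\Gamma(U,\underline I^{d+1})\to R\Gamma(U,\underline I^{d+2})
\]
is an equivalence. Compute both sides by their Rost--Schmid complexes \cite{Mor}. Up to twisting by a line, a point whose residue field $K$ has transcendence degree $e$ over $\R$ contributes the map $\pm2\colon I^{e+1}(K)\to I^{e+2}(K)$. By the Tsen--Lang theorem $I^{e+1}(K(\sqrt{-1}))=0$. This implies that $I^{e+1}(K)$ is torsion free and that $I^{e+2}(K)=2I^{e+1}(K)$ \cite[\S35]{EKM}. So the map is bijective, and the claim follows.

For $A=C\rho\otimes\M\Z/2$, the Thom isomorphism identifies \eqref{eq:dual} with a shift of the cofiber of
\[
\rho\colon R\Gamma(X\times Y,\Z/2(d))\to R\Gamma(X\times Y,\Z/2(d+1))[1].
\]
Let $\epsilon$ be the projection from the \'etale to the Zariski site. Voevodsky \cite[Theorem 6.1]{Voe} proved that $\Z/2(n)\simeq\tau^{\le n}R\epsilon_*\Z/2$. For an affine open $U\subseteq X\times Y$ there is an exact sequence of \'etale cohomology groups with $\Z/2$ coefficients
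\[
H^j(U_\C)\to H^j(U)\xrightarrow{\ \rho\ }H^{j+1}(U)\to H^{j+1}(U_\C).
\]
The outer terms vanish for $j>d$, by Artin's vanishing theorem. Therefore
\[
\rho\colon\tau^{>d}R\epsilon_*\Z/2\to(\tau^{>d+1}R\epsilon_*\Z/2)[1]
\]
is an equivalence on $X\times Y$. It follows that the cofiber in question maps by an equivalence, naturally in $Y$, to the cofiber of $\rho$ on \'etale cohomology. The latter satisfies Galois descent.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SV}}
By Proposition \ref{prop:levine} only $L=\R$ remains. Let $D(F)$ be the cofiber of $\theta_\R(F)/p$. The functor $D$ preserves colimits and is connective on very effective spectra. We must show that it vanishes on effective spectra.

Suppose that $p$ is odd. Then $D(F)=D(F^+)\oplus D(F^-)$, and $D(F^-)=0$ by Proposition \ref{prop:rho}. The composite of the transfer and the projection, $\unit\to\Spec\C_+\to\unit$, is the trace form $1+\langle-1\rangle$, which acts on $F^+$ as $2$. Hence $F^+$ is a retract of $\Spec\C_+\otimes F^+$, and $D(F^+)=0$ by Proposition \ref{prop:levine}.

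Now let $p=2$, and let $G$ be as in Lemma \ref{lem:descent}. Since $\Re(C\rho)\simeq\Sigma C_{2+}$, the spectrum $\Re(G)$ is induced. Its fixed points therefore agree with its homotopy fixed points. Together with Lemma \ref{lem:descent}, this shows that $\theta_\R(G)$ is the totalization of the cosimplicial map
\[
\map(Y_{\bullet+},G)\to\map(\Re(Y_{\bullet+}),\Re(G)).
\]
Each $Y_n$ is a finite disjoint union of copies of $\Spec\C$, so this map is a levelwise equivalence by Proposition \ref{prop:levine}. Thus $D(C\rho\otimes\tMZ\otimes F)=0$ when $F=X_+$ with $X$ smooth and projective, and hence for all effective $F$. Applying this to $\Sigma^{n,n}F$ for all $n\ge0$, and then using Proposition \ref{prop:rho}, we obtain
\[
D(\tMZ\otimes F)\simeq\colim_nD(\Sigma^{n,n}\tMZ\otimes F)\simeq D((\tMZ\otimes F)[\rho^{-1}])=0.
\]

Finally, let $J$ be the fiber of $\unit\to\tMZ$, so that $\Sigma^{-1}J$ is very effective. We have just shown that $D(J\otimes F)\simeq D(F)$ for every effective $F$. For $X$ smooth it follows that $D(X_+)\simeq D(J^{\otimes n}\otimes X_+)$ is $n$-connective for all $n$. So $D(X_+)=0$, and the theorem follows. \qed

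\section{Betti realization and very effective slices}\label{sec:compare}
We now apply Theorem \ref{thm:SV} to the maps $\alpha_q$, $\beta_q$ and $\gamma_q$. In this section $E\in\SH(k)$ is arbitrary, and $\Gamma_L$, $B_L$ are evaluated after base change to $\R$.

\subsection{The effective homotopy $t$-structure}
Let $N(E)$ be the cofiber of $\tf_0E\to f_0E$. Since $\Re(\tf_0E)$ is connective, $\beta_0$ is an equivalence if and only if $\pi_iB_LN(E)=0$ for all $i\ge0$ and both $L$.

\begin{lem}\label{lem:tf}
The groups $\pi_iB_LN(E)$ are torsion free for $i\ge0$.
\end{lem}
\begin{proof}
The spectrum $N(E)$ is effective, and $\pi_i\Gamma_LN(E)=0$ for $i\ge0$. So $\pi_iB_LN(E)$ embeds in $\pi_{i-1}$ of the fiber of $\theta_L(N(E))$. This is a rational vector space by Theorem \ref{thm:SV}.
\end{proof}

\begin{prop}\label{prop:beta}
The map $\beta_q$ is an equivalence for $E$ if and only if it is one for $\M\Q\otimes E$. In particular, it is an equivalence whenever $f_q(\M\Q\otimes E)$ is very $q$-effective.
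\end{prop}
\begin{proof}
Take $q=0$. By Lemma \ref{lem:tf}, the groups $\pi_iB_LN(E)$ with $i\ge0$ vanish if and only if they vanish rationally. We have $N(E)_\Q=N(\M\Q\otimes E)\oplus N(E_\Q^-)$. The map $\rho$ acts invertibly on the second summand. By Proposition \ref{prop:rho}, then, $\pi_iB_LN(E_\Q^-)=\pi_i\Gamma_LN(E_\Q^-)=0$ for $i\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
The first assertion of (1) is Theorem \ref{thm:SV}. If $F$ is torsion and effective, then Proposition \ref{prop:beta} gives $\Re(\tf_0F)\simeq\tau_{\ge0}\Re(F)$. This is the asserted $t$-exactness.

For (2), take $q=0$. The map $\alpha_0$ is an equivalence if and only if it is one rationally and modulo every prime. Rationally it is the sum of the maps $\alpha_0$ for $\M\Q\otimes E$ and for $E_\Q^-$. The second of these is an equivalence by \eqref{eq:minus} and Proposition \ref{prop:beta}.

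Next, $\Gamma_L(\tf_0E)\simeq\tau_{\ge0}\Gamma_L(E)$, and $\tau_{\ge0}\theta_L(E)$ factors as
\[
\Gamma_L(\tf_0E)\xrightarrow{\ \theta_L\ }B_L(\tf_0E)\xrightarrow{\ \alpha_0\ }\tau_{\ge0}B_L(E).
\]
The first map is an equivalence modulo $p$ by Theorem \ref{thm:SV}. So $\alpha_0/p$ is an equivalence if and only if $(\tau_{\ge0}\theta_L(E))/p$ is one for both $L$. For any spectrum $Z$, the homotopy groups of $(\tau_{\ge0}Z)/p$ are $\pi_0(Z)/p$ in degree $0$ and $\pi_i(Z/p)$ in degrees $i\ge1$. This gives the stated conditions.
\end{proof}

\subsection{The effective slices}
The maps $\gamma_q$ can be analyzed one slice at a time.

\begin{prop}\label{prop:gamma}
The maps $\gamma_q$ are all equivalences if and only if, for every $q$, we have $\upi_{2q+i,q}\Re(s_{q-1}E)=0$ for $i\ge1$ and the boundary map
\[
\upi_{2q,q}\Re(s_{q-1}E)\to\upi_{2q-1,q}\Re(f_qE)
\]
is injective. The same holds with underlying spectra and underlying homotopy groups throughout.
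\end{prop}
\begin{proof}
By \eqref{eq:P} and the long exact sequence, the conditions for a given $q$ say exactly that
\[
\delta_q\colon P_{2q}\Re(f_qE)\to P_{2q}\Re(f_{q-1}E)
\]
is an equivalence. We have $\gamma_q=P_{2q}(\gamma_{q-1})\circ\delta_q$. So if all $\gamma_q$ are equivalences, then so are all $\delta_q$. Conversely, $\gamma_q$ is the infinite composite of the maps $P_{2q}(\delta_m)$ for $m\le q$. The same argument applies to underlying spectra.
\end{proof}

Combining the last two propositions gives a sufficient condition. Compared with \cite[Theorem 5.15]{Hea}, it does not ask for cellularity, it asks for very effectiveness only rationally, and it allows odd slices.

\begin{cor}\label{cor:suff}
Suppose that, for all $q$, the spectrum $f_q(\M\Q\otimes E)$ is very $q$-effective and $P_{2q+2}\Re(s_qE)=0$. Then $\Re$ is compatible at $E$.
\end{cor}

\section{Cellular spectra}\label{sec:cell}
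In this section we prove Theorem \ref{thm:intro1}, in a slightly more general form.

\subsection{Constant slices}
Let $\M\colon D(\Z)\to\SH(k)$ be the colimit-preserving Eilenberg--Mac Lane functor.

\begin{defn}
A spectrum $E$ has \emph{constant slices} if $\Sigma^{-2q,-q}s_qE$ lies in the essential image of $\M$ for all $q$.
\end{defn}

A complex of abelian groups is the sum of its shifted homology groups. So in this case $s_qE\simeq\bigoplus_j\Sigma^{2q+j,q}\M A_{q,j}$, where $A_{q,j}=\pi_{2q+j}B_\C(s_qE)$.

\begin{lem}\label{lem:const}
The functor $\M$ is fully faithful, and cellular spectra have constant slices.
\end{lem}
\begin{proof}
For $A\in D(\Z)$, the spectrum $\M A$ is right orthogonal to all $1$-effective spectra, since it is built from $\M\Z=s_0\unit$. Hence $\map(\M\Z,\M A)\simeq\map(\unit,\M A)\simeq A$, and full faithfulness follows by taking colimits. The image of $\M$ is therefore a localizing subcategory. So the spectra with constant slices form a localizing subcategory, and it contains all spheres by \eqref{eq:sphere}.
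\end{proof}

\begin{prop}\label{prop:S12}
Suppose that $E$ has constant slices. The following are equivalent:
\begin{enumerate}
\item all $\gamma_q$ are equivalences;
\item all $\gamma_q$ are equivalences on underlying spectra;
\item conditions \textup{(S1)} and \textup{(S2)} hold for all $q$.
\end{enumerate}
\end{prop}
\begin{proof}
We have
\[
\Sigma^{-2q,-q\sigma}\Re(s_{q-1}E)\simeq\bigoplus_j\Sigma^{j-1}S^{-\sigma}\otimes H\underline{A_{q-1,j}}.
\]
The fixed points of $S^{-\sigma}\otimes H\underline A$ compute the reduced cohomology of the interval $S^\sigma/C_2$, so they vanish. Thus $\upi_{2q+i,q}\Re(s_{q-1}E)$ is zero at $C_2/C_2$, and it is $A_{q-1,i+2}$ at $C_2/e$. Now apply Proposition \ref{prop:gamma}.
\end{proof}

\subsection{Weights}
The rational Betti realization over $\C$ lifts to a colimit-preserving symmetric monoidal Hodge realization \cite[\S4]{Drew}, \cite[Theorem 4.4]{Tub}. Thus $H_n(E):=\pi_nB_\C(E)\otimes\Q$ is an ind-mixed Hodge structure, and this structure is compatible with long exact sequences and filtered colimits. For $E=X_+$ it is Deligne's.

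\begin{lem}\label{lem:hodge}
Let $E\in\SH(k)$.
\begin{enumerate}
\item If $E$ is $q$-effective, then $H_n(E)$ has weights $\le-2q$.
\item If $E$ is very $q$-effective, then the Hodge types $(-a,-b)$ of $H_n(E)$ satisfy $q\le a,b\le n-q$.
\item If $\Re$ is compatible at $E$, then the Hodge types $(-a,-b)$ of $H_n(E)$ satisfy $\lfloor n/2\rfloor\le a,b\le\lceil n/2\rceil$.
\end{enumerate}
\end{lem}
\begin{proof}
For $X$ smooth, the Hodge types $(-a,-b)$ of $H_n(X)$ satisfy $0\le a,b\le n$ \cite[Th\'eor\`eme 8.2.4]{Del}. So the conclusions of (1) and (2) hold for $\Sigma^{2q,q}X_+$. Both are stable under sums, cofibers and extensions, and that of (1) is also stable under desuspension. For (3), use that $H_n(E)=H_n(\tf_qE)$ for $q=\lfloor n/2\rfloor$.
\end{proof}

Suppose that $E$ has constant slices. Then $H_*(s_mE)$ is pure of weight $-2m$. The cofiber $E/f_qE$ is a filtered colimit of finite extensions of the $s_mE$ with $m<q$, so its homology has weights $>-2q$. By Lemma \ref{lem:hodge}(1), the boundary maps $H_{n+1}(E/f_qE)\to H_n(f_qE)$ vanish. We conclude that
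\begin{equation}\label{eq:W}
H_n(f_qE)\cong W_{-2q}H_n(E)\quad\text{and}\quad\mathrm{gr}^W_{-2q}H_n(E)\cong A_{q,n-2q}\otimes\Q.
\end{equation}

\subsection{The comparison theorem}
It remains to control the maps $\beta_q$.

\begin{prop}\label{prop:S3}
Suppose that $E$ has constant slices and satisfies \textup{(S3)} for all $q$. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\M\Q\otimes E$ is slice complete;
\item $E$ is cellular and $k$ is algebraic over $\Q$.
\end{enumerate}
Then all $\beta_q$ are equivalences.
\end{prop}
\begin{proof}
By Proposition \ref{prop:beta} it suffices to treat $M=\M\Q\otimes E$, and we may take $q=0$. By \eqref{eq:minus} and (S3),
\[
s_mM\simeq\bigoplus_{j\ge-1}\Sigma^{2m+j,m}\M(A_{m,j}\otimes\Q).
\]
We claim that $f_1M$ is very effective. Granting this, $N(M)\simeq N(s_0M)\simeq\Sigma^{-1}\M(A_{0,-1}\otimes\Q)$. The realization of this spectrum has no homotopy in degrees $\ge0$, as required.

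Assume (a). For $m\ge1$ the spectrum $\Sigma^{1-m}s_mM$ is very effective. A smooth scheme $X$ of dimension $d$ has Nisnevich cohomological dimension at most $d$, so $\pi_i\map(X_+,s_mM)=0$ for $i<m-1-d$. Now $f_1M\simeq\lim_mf_1M/f_mM$. Hence, given $i$ and $d$, there is an $m$ such that
\[
\pi_i\map(X_+,f_1M)\cong\pi_i\map(X_+,f_1M/f_mM)
\]
for all $X$ of dimension at most $d$. Since $f_1M/f_mM$ is very effective, the sheaves $\upi_{i,0}f_1M$ vanish for $i<0$. This proves the claim.

Assume (b). The spectrum $f_1M$ is cellular \cite[Theorem 3.16]{Hea}, so it is a filtered colimit of compact cellular $\M\Q$-modules. By Borel's computation of the rational $K$-theory of number fields and \cite{Lev93}, these compact objects carry a $t$-structure whose heart is the category of mixed Tate motives. Objects of the heart have an exact functorial filtration whose graded pieces are sums of the $\Q(m)=\Sigma^{0,m}\M\Q$. Moreover $\Ext^n=0$ for $n\ge2$, and $\Ext^1(\Q(b),\Q(m))=0$ for $m\le b$. Passing to the colimit, we obtain homology ind-objects $\cH_n$ of $f_1M$ and exact sequences
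\[
0\to\Ext^1(\Q(b),\cH_{a+1})\to\pi_{a,b}f_1M\to\Hom(\Q(b),\cH_a)\to0.
\]
If $\Q(m)$ occurs in $\cH_n$, then $m\ge1$ and $A_{m,n-2m}\otimes\Q\neq0$. Hence $n\ge2m-1\ge m$. So both outer terms vanish when $a<b$. By \cite[Proposition 4.5]{Hea}, $f_1M$ is then built by colimits and extensions from the spheres $S^{a,b}$ with $a\ge b$. In particular $\upi_{i,0}f_1M=0$ for $i<0$, which proves the claim.
\end{proof}

By Lemma \ref{lem:const}, the following theorem contains Theorem \ref{thm:intro1}. Note that (a) holds for compact cellular $E$, since then $f_q(\M\Q\otimes E)=0$ for $q\gg0$.

\begin{thm}\label{thm:main}
Let $E\in\SH(k)$ have constant slices. If $\Re$ is compatible at $E$, then \textup{(S1)}, \textup{(S2)} and \textup{(S3)} hold for all $q$. The converse holds under either hypothesis \textup{(a)} or \textup{(b)} of Proposition \ref{prop:S3}.
\end{thm}
\begin{proof}
The converse follows from Propositions \ref{prop:S12} and \ref{prop:S3}, since $\alpha_q=\gamma_q\beta_q$.

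Suppose that $\Re$ is compatible at $E$. By Lemma \ref{lem:hodge}(3), the weights of $H_n(E)$ lie between $-n-1$ and $-n+1$. So \eqref{eq:W} gives $A_{q,j}\otimes\Q=0$ for $|j|\ge2$, which proves (S3).

To prove (S1) and (S2), it suffices by Proposition \ref{prop:S12} to show that $\gamma_q$ is an equivalence on underlying spectra. Take $q=0$. For $i\ge0$ the composite
\[
\pi_iB_\C(\tf_0E)\to\pi_iB_\C(f_0E)\to\pi_iB_\C(E)
\]
is bijective, so the second map is surjective. Let $x$ be in its kernel. By \eqref{eq:W}, $x$ is a torsion element. By Lemma \ref{lem:tf}, its image in $\pi_iB_\C N(E)$ is zero. So $x$ lifts to $\pi_iB_\C(\tf_0E)$, and therefore $x=0$.
\end{proof}

\begin{rem}
Condition (S2) does not force $A_{q,2}$ to vanish. The fiber of $\tau\colon\Sigma^{0,-1}\M\Z/2\to\M\Z/2$ has $A_{-1,2}=A_{0,-1}=\Z/2$ as its only nonzero groups, and its boundary map is bijective. So $\Re$ is compatible at this spectrum.
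\end{rem}

\section{Some examples}\label{sec:examples}
We apply the results above to the spectra of Corollary \ref{cor:intro} and to curves. We then show that the converse in Theorem \ref{thm:intro1} needs its extra hypothesis.

\subsection{The sphere, cobordism and Hermitian $K$-theory}
\begin{thm}\label{thm:examples}
Let $E$ be one of the following:
\begin{enumerate}
\item a localized quotient of $\MGL$ in the sense of \cite{Hea}, or a Landweber exact spectrum;
\item $\KQ$;
\item an effective spectrum such that the $\M\Z$-module $\M\Z\otimes E$ is a sum of modules $\Sigma^{2n,n}\M\Z$.
\end{enumerate}
Then, for all $q\in\Z$,
\begin{gather*}
\Re(\tf_qE)\simeq P_{2q}\Re(E),\\
\Re(\Sigma^{-1}\tf_q\Sigma E)\simeq P_{2q-1}\Re(E),\qquad\Re(\Sigma\tf_q\Sigma^{-1}E)\simeq\tP_{2q+1}\Re(E).
\end{gather*}
\end{thm}
\begin{proof}
We check in each case that $E$ has constant slices, with $A_{q,j}$ zero for $j>0$ and torsion for $j<0$, and that $\M\Q\otimes E$ is slice complete. Theorem \ref{thm:main} then applies to $E$, $\Sigma E$ and $\Sigma^{-1}E$, and we conclude by \eqref{eq:P}. Observe that a spectrum $M$ with $f_qM\simeq\tf_qM$ for all $q$ is slice complete, because the connectivity of $f_qM$ tends to infinity.

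In case (1), the slices have the form $\Sigma^{2q,q}\M A$, and $f_qE\simeq\tf_qE$ \cite[\S4 and \S5.4]{Hea}.

In case (2), R\"ondigs and {\O}stv{\ae}r \cite{RO} show that $\Sigma^{-2q,-q}s_q\KQ$ is a sum of spectra $\Sigma^j\M\Z/2$ with $j<0$, together with one copy of $\M\Z$ when $q$ is even. They also show that $\KQ/\eta\simeq\KGL$. Since $\eta$ acts trivially on $\M\Q$, the spectrum $\M\Q\otimes\KQ$ is a retract of $\M\Q\otimes\KGL$. The latter is slice complete by case (1).

In case (3), the spectrum $f_{q+1}\unit\otimes E$ is $(q+1)$-effective. Hence $s_qE$ has a finite filtration whose layers are
\begin{equation}\label{eq:layers}
s_q(s_m\unit\otimes E)\simeq\bigoplus_s\Sigma^{2m-s,m}s_{q-m}(\M E_2^{s,2m}\otimes E),\qquad0\le m\le q.
\end{equation}
By the assumption on $E$, each layer is a sum of spectra $\Sigma^{2q-s,q}\M E_2^{s,2m}$. So $E$ has constant slices by Lemma \ref{lem:const}, and the groups $A_{q,j}$ are as claimed. Finally, $f_q(\M\Q\otimes E)$ is a sum of spectra $\Sigma^{2n,n}\M\Q$ with $n\ge q$, so it is very $q$-effective.
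\end{proof}

Case (3) includes $\unit$. It also includes $\MSL$ and $\MSp$, by the Thom isomorphism and the fact that the motives of $BSL$ and $BSp$ are sums of pure Tate motives. This proves Corollary \ref{cor:intro}. Another family of examples is given by $X_+$, for $X$ smooth and projective with a paving by affine spaces.

\begin{exmp}
Recall that $\tMZ$ is the cofiber of $\Sigma\tf_0\Sigma^{-1}\unit\to\unit$. So the last equivalence of Theorem \ref{thm:examples} gives $\Re(\tMZ)\simeq H\underline{\mathcal A}$, where $\underline{\mathcal A}$ is the Burnside Mackey functor.

By \cite[Theorem 16]{Bac17}, $\Sigma^{-2q,-q}\ts_q\KQ$ is $\M\Z/2$, $\M\Z$ or $0$ when $q\equiv1$, $2$ or $3\pmod4$ respectively. When $q\equiv0\pmod 4$ it is an extension of $\tMZ$ by $\Sigma\M\Z/2$. Hence the regular slice of $\Re(\KQ)$ of dimension $8m+r$, for $0\le r<8$, is the $\Sigma^{8m,4m\sigma}$-suspension of
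\[
H\underline{\mathcal A}\ \ (r=0),\qquad\Sigma H\underline{\Z/2}\ \ (r=1),\qquad\Sigma^{2,\sigma}H\underline{\Z/2}\ \ (r=2),\qquad\Sigma^{4,2\sigma}H\underline\Z\ \ (r=4),
\]
and it vanishes for the other values of $r$. For $q\not\equiv0\pmod4$, then, $\Re(\ts_q\KQ)$ is the $2q$-slice of $\Re(\KQ)$, as suggested in \cite[Remark 5.21]{Hea}. For $q\equiv0\pmod4$ it also contains a nonzero $(2q+1)$-slice.
\end{exmp}

\subsection{Non-cellular examples}
\begin{prop}
Let $X$ be a smooth, projective, geometrically connected variety over $k$. If $X$ is a curve, then $\Re$ is compatible at $X_+$. If $h^{a,b}(X)\neq0$ for some $a,b$ with $|a-b|\ge2$, then it is not.
\end{prop}
\begin{proof}
The second statement follows from Lemma \ref{lem:hodge}(3). For the first we verify the hypotheses of Corollary \ref{cor:suff}. Put $M=\M\Z\otimes X_+$. By duality, $\Sigma^{-2,-1}M$ is the function spectrum $\M\Z^{X_+}$. The map $\M\Z\to\M\Z^{X_+}$ is an effective cover, because $H^{*,0}(X\times Y,\Z)=H^{*,0}(Y,\Z)$ for every smooth $Y$. Hence $f_qM=M$ for $q\le0$, $f_1M=\Sigma^{2,1}\M\Z$, and $f_qM=0$ for $q\ge2$. In particular $f_q(\M\Q\otimes X_+)$ is very $q$-effective for all $q$.

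Next, $P_4\Re(s_1M)=P_4(\Sigma^{2,\sigma}H\underline\Z)=0$. Also, $\Sigma^{-2,-\sigma}\Re(s_0M)$ is the cofiber of $H\underline\Z\to H\underline\Z^{X(\C)_+}$. This map is a connective cover, since $X(\C)$ is connected. So $P_2\Re(s_0M)=0$, and we have shown that $P_{2q+2}\Re(s_qM)=0$ for all $q$.

The vanishing of $P_{2q+2}$ is preserved by sums, extensions and desuspensions. Each $\Sigma^{-s}\M E_2^{s,2m}$ is a finite extension of spectra $\Sigma^{-t}\M\Z$ with $t\ge0$, because $s\ge1$ whenever the group is finite and nonzero. The filtration \eqref{eq:layers}, which exists for every effective spectrum, now shows that $P_{2q+2}\Re(s_qX_+)=0$.
\end{proof}

\subsection{A spectrum with no slices}
\begin{prop}\label{prop:counter}
There is a cellular $\M\Q$-module $E\in\SH(\R)$ such that $s_qE=0$ for all $q$ and $\Re(E)^e=0$, but $\pi_0\Re(\tf_0E)^e\neq0$. Thus $E$ satisfies \textup{(S1)--(S3)}, and $\Re$ is not compatible at $E$.
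\end{prop}
\begin{proof}
Choose real numbers $t_1,t_2,\ldots$ that are algebraically independent over $\Q$. Let $D_i$ be the fiber of multiplication by the symbol $\{t_i\}$,
\[
\Sigma^{1,1}\M\Q\to\Sigma^{2,2}\M\Q.
\]
By the Steinberg relation, $\{1-t_i\}$ lifts to a map $x_i\colon\M\Q\to D_i$. Put $E_n=D_1\otimes\cdots\otimes D_n$ and $E=\colim_nE_n$, with transition maps given by the $x_{n+1}$. Then $E$ is cellular, and it is $n$-effective for every $n$. So its slices vanish, and $\Re(E)^e=0$ by Lemma \ref{lem:hodge}(1). Let $x\in\pi_{0,0}E$ be the class defined by the $x_i$. We now base change to $\C$, and show that $x$ has nonzero image in $\pi_0B_\C(\tf_0E)$.

We first determine the kernel of $\pi_{0,0}F\to\pi_0B_\C(F)$ for a rational very effective spectrum $F\in\SH(\C)$. Choose a map $F_0=\bigoplus_\lambda\M\Q\otimes X_{\lambda+}\to F$ that is surjective on $\upi_{0,0}$, with each $X_\lambda$ smooth and connected. Its fiber $F'$ is again rational and very effective. Both $\pi_{0,0}$ and $\pi_0B_\C$ take $F'\to F_0\to F$ to right exact sequences. For $F_0$, the comparison map is the degree map from Suslin homology to singular homology in degree zero. It is surjective, and its kernel is spanned by differences of two points of the same $X_\lambda$. Surjectivity for $F$ follows, and hence also for $F'$. A diagram chase then shows that the kernel for $F$ is spanned by the elements
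\[
y|_a-y|_b,\qquad y\in[X_+,F],\quad a,b\in X(\C),\quad X\text{ smooth and connected}.
\]
We apply this to $F=\tf_0E$, for which $[X_+,F]=\colim_n[X_+,E_n]$. It suffices to find a linear map on $\pi_{0,0}E$ that kills these differences but not $x$.

For $y\in[X_+,E_n]$, let $\bar y\in H^{n,n}(X,\Q)$ be its image under $E_n\to\Sigma^{n,n}\M\Q$. By construction $\{t_i\}\bar y=0$ for $i\le n$. Taking $X=\Spec\C$, the rule $y\mapsto\dlog\bar y$ defines a linear map
\[
\ell\colon\pi_{0,0}E\to\colim_n\Omega^n_{\C/\Q}.
\]
The transition maps on the right are exterior multiplication by $\pm\dlog(1-t_{n+1})$. Since the $dt_i$ are linearly independent, $\ell(x)\ne0$.

For general $X$, consider $\omega=\dlog\bar y\in\Omega^n_{\C(X)/\Q}$. It is closed, and $dt_i\wedge\omega=0$ for $i\le n$. The second property gives $\omega=g\,dt_1\wedge\cdots\wedge dt_n$ for some $g\in\C(X)$. The first then gives $dg\wedge dt_1\wedge\cdots\wedge dt_n=0$. So $g$ is algebraic over $\Q(t_1,\ldots,t_n)$, and therefore $g\in\C$.

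Let $R$ be the local ring of $X$ at $a\in X(\C)$. Then $H^{n,n}(R,\Q)=K_n^M(R)\otimes\Q$ \cite{Kerz}, and the free module $\Omega^n_{R/\Q}$ embeds in $\Omega^n_{\C(X)/\Q}$. Specializing to $a$ gives
\[
\dlog(\bar y|_a)=g\,dt_1\wedge\cdots\wedge dt_n,
\]
which does not depend on $a$. Thus $\ell(y|_a-y|_b)=0$, as required.
\end{proof}

\end{document}
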